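\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\BST}{\mathrm{BST}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\symS}{\mathfrak{S}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\Nor}{\mathcal{N}}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\st}{st}

\title{Skew characters and sieving for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P.~Alexandersson, S.~Pfannerer, M.~Rubey \& J.~Uhlin showed that a power of the fake-degree polynomial of a skew shape with $n$ boxes is a cyclic sieving polynomial as soon as it is nonnegative at the $n$th roots of unity.

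We replace the cyclic group by an arbitrary group of order dividing $n$, and prescribe the number of fixed points of every subgroup. Nonnegativity remains sufficient, with exactly five families of exceptions. These exceptions disappear on passing to linear representations. For cyclic groups we also index the orbits of each size by explicit sets of tableaux.

The proof rests on an optimal bound for the number of border-strip tableaux of skew shape. As an application, the invariants of a tensor power of the adjoint representation of $\GL_r$ have a basis permuted by any given group acting freely on the tensor positions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We classify the finite groups which can act on tuples of skew standard Young tableaux so that the fake-degree polynomial counts fixed points.

Throughout, $\theta_1,\dots,\theta_m$ are skew shapes with $n$ boxes each, $\zeta_k$ is a primitive $k$th root of unity, and
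\[
X=\SYT(\theta_1)\times\dots\times\SYT(\theta_m),\qquad
f(q)=\prod_{i=1}^m f^{\theta_i}(q),\qquad b(k)=f(\zeta_k)\quad(k\mid n),
\]
where $f^\theta(q)=\sum_{T\in\SYT(\theta)}q^{\maj(T)}$. Let $G$ be a group whose order divides $n$. We call an action of $G$ on $X$ a \emph{sieving action} if
\[
|X^H|=b(|H|)\qquad\text{for every subgroup }H\le G.
\]
This condition determines the action up to isomorphism. For cyclic $G$ it is the cyclic sieving phenomenon of V.~Reiner, D.~Stanton \& D.~White~\cite{RSW}.

Following B.~Rhoades' work on rectangles~\cite{Rh}, P.~Alexandersson, S.~Pfannerer, M.~Rubey \& J.~Uhlin~\cite{APRU} treated the case where $G$ is cyclic of order $n$ and $\theta_1=\dots=\theta_m$. They proved that a sieving action exists if and only if all $b(k)$ are nonnegative. S.~Pfannerer~\cite{Pf} recently carried this over to signed tableaux of straight shape, again for cyclic groups. Other notions of sieving for non-cyclic groups, using several variables, are due to S.~Rao \& J.~Suk~\cite{RS} and C.~Ji~\cite{Ji}.

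Our main result, Theorem~\ref{thm:main}, settles the problem for all $G$ and all shapes. A sieving action exists if and only if $b(|H|)\ge0$ for all $H\le G$ and no normal subgroup $H$ appears in Table~\ref{tab:obs}. In particular, there is no exception if $|G|<n$, or if $G$ is cyclic, perfect or of odd order.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
$G/H$ & Shape & Number of copies\\
\midrule
$C_2^2$ & $(2,2)$ & at least one\\
$C_2^r$, $r\ge3$ & $(2^r-2,2)$ & one\\
$D_6$ & $(3,3)$ & one or two\\
$D_8$ & $(4,4)$ & one\\
$D_{10}$ & $(5,5)$ & one\\
\bottomrule
\end{tabular}
\medskip
\caption{The obstructions. The last two columns describe the $|H|$-quotients of $\theta_1,\dots,\theta_m$ up to conjugation and rotation, after single rows and columns are discarded. The dihedral group $D_N$ has order $N$.}
\label{tab:obs}
\end{table}

For linear representations the table plays no role. Let $G\le\symS_n$ be \emph{semiregular}, that is, acting freely on $\{1,\dots,n\}$. If $b(|H|)\ge0$ for all $H\le G$, then $\chi^{\theta_1}\cdots\chi^{\theta_m}$ restricts to a permutation character of $G$. This covers the square of every skew character. For nilpotent $G$, the restriction is a permutation character exactly when its values are nonnegative, see Theorem~\ref{thm:linear}.

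We also sharpen the cyclic case. The proof in~\cite{APRU} shows by estimates that the number of orbits of each size is nonnegative. Theorem~\ref{thm:orbits} says what these numbers count, and needs no estimate.

General groups do require one. The central inequality of~\cite{APRU}, derived from a bound of S.~Fomin \& N.~Lulov~\cite{FL}, amounts to $\sum_{d>1}|\BST(\theta,d)|\le|\SYT(\theta)|$ for a shape $\theta$ other than a row or a column. Here $\BST(\theta,d)$ is the set of border-strip tableaux with all strips of size $d$. This is too weak for groups with many subgroups of the same order. In Theorem~\ref{thm:bound} we prove that
\[
|\BST(\theta,d)|\le\frac{|\SYT(\theta)|}{|\theta|-1}\qquad(d>1),
\]
apart from a short list of shapes which we determine. The constant is optimal for every size and every $d$ dividing it.

Two questions remain open. Our explicit cyclic action lives on a set built from tableaux of quotient shapes, and we know no natural bijection from this set to $X$. Moreover, for non-nilpotent $G$ we do not know whether nonnegativity of the character values alone forces a permutation character.

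\subsection{Outline of the paper}
Sections~\ref{sec:marks} and~\ref{sec:quot} collect what we need about group actions and skew characters. Cyclic groups are treated in Section~\ref{sec:cyclic}. We prove the bound in Section~\ref{sec:bound} and the classification in Section~\ref{sec:main}. Section~\ref{sec:linear} concerns linear representations, and Section~\ref{sec:gl} gives the applications to permutations and invariant theory.

\section{Group actions and their marks}\label{sec:marks}

In this section we recall how to recognize the fixed point counts of an action. A general reference is~\cite[Ch.~1]{tD}.

The \emph{marks} of a finite $G$-set $Y$ are the numbers $|Y^H|$ for $H\le G$. They determine $Y$ up to isomorphism. A \emph{mark function} is an integer combination of functions $H\mapsto|Y^H|$. Mark functions form a ring, the Burnside ring of $G$.

For a function $\varphi$ on the subgroups of $G$, define $\hat\varphi$ by
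\[
\varphi(H)=\sum_{K\ge H}\hat\varphi(K),\qquad\text{that is,}\qquad
\hat\varphi(H)=\sum_{K\ge H}\mu(H,K)\varphi(K).
\]
For a $G$-set, $\hat\varphi(H)$ counts the points with stabilizer $H$. This is $[\Nor_G(H):H]$ times the number of orbits isomorphic to $G/H$, where $\Nor_G(H)$ is the normalizer. Hence \emph{a mark function $\varphi$ comes from a $G$-set if and only if $\hat\varphi\ge0$.}

A \emph{cover} of $H$ is a subgroup $A\le G$ in which $H$ is maximal. Its \emph{degree} is $[A:H]$. Sums over $A$ always run over covers.

\begin{lemma}\label{lem:covers}
Let $H<G$. Then $\sum_A([A:H]-1)\le[G:H]-1$. If $\hat\varphi(K)\ge0$ for all $K>H$, then
\[
\hat\varphi(H)\ \ge\ \varphi(H)-\varphi(G)-\sum_A\bigl(\varphi(A)-\varphi(G)\bigr)\ \ge\ \varphi(H)-\sum_A\varphi(A).
\]
\end{lemma}
\begin{proof}
Distinct covers intersect in $H$, which gives the first claim. Every $K$ with $H<K<G$ contains a cover, so $\sum_{H<K<G}\hat\varphi(K)\le\sum_A(\varphi(A)-\varphi(G))$. Finally, $\varphi(G)=\hat\varphi(G)\ge0$ and there is at least one cover.
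\end{proof}

We use two sources of mark functions. The first is the Frobenius--Wielandt homomorphism of A.~Dress, C.~Siebeneicher \& T.~Yoshida.

\begin{theorem}[{\cite[Thm.~1]{DSY}}]\label{thm:DSY}
Let $\varphi$ be a mark function of the cyclic group of order $|G|$, and let $C_k$ be its subgroup of order $k$. Then $H\mapsto\varphi(C_{|H|})$ is a mark function of $G$.
\end{theorem}

\begin{theorem}[{\cite[\S1.3]{tD}}]\label{thm:cong}
An integer-valued, conjugation invariant function $u$ on the subgroups of $G$ is a mark function if and only if, for every $K\le G$, the sum $\sum_{gK\in\Nor_G(K)/K}u(\langle g,K\rangle)$ is divisible by $[\Nor_G(K):K]$.
\end{theorem}

\section{Skew characters and quotient shapes}\label{sec:quot}

In this section we express the numbers $b(k)$ through quotients. Write $\beta_d(\theta)=|\BST(\theta,d)|$, so that $\beta_1(\theta)=|\SYT(\theta)|$. A shape is \emph{linear} if it is a single row or a single column. Two shapes are \emph{congruent} if they are related by translations, conjugation and rotation by $180^\circ$. Congruent shapes have the same numbers $\beta_d$.

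Let $\theta$ have $n$ boxes and let $k\mid n$. By T.~Springer's theorem~\cite{Sp}, stated for skew shapes in~\cite{APRU},
\begin{equation}\label{eq:springer}
f^\theta(\zeta_k)=\chi^\theta((k^{n/k})).
\end{equation}
If $\beta_k(\theta)>0$, let $\theta^{[k]}$ be the skew shape obtained by placing the members of the $k$-quotient of $\theta$ so that no two share a row or a column. The Littlewood map is a bijection from $\BST(\theta,k)$ to $\SYT(\theta^{[k]})$.

\begin{theorem}[{\cite{Fa}, see also \cite[Ch.~I.5, Ex.~24]{Mac}}]\label{thm:quot}
If $\beta_k(\theta)=0$, then $\chi^\theta(k\rho)=0$ for all $\rho\vdash n/k$. Otherwise there is a sign $\varepsilon$ such that $\chi^\theta(k\rho)=\varepsilon\chi^{\theta^{[k]}}(\rho)$ for all $\rho\vdash n/k$.
\end{theorem}

In particular, $|f^\theta(\zeta_k)|=\beta_k(\theta)\le\beta_1(\theta)$ and $\beta_{dk}(\theta)=\beta_d(\theta^{[k]})$. If $b(k)=0$, then $b$ vanishes at all multiples of $k$. If $b(k)\ne0$, let $Q_k$ be the list of the non-linear shapes among $\theta_1^{[k]},\dots,\theta_m^{[k]}$, taken up to congruence. Then
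\begin{equation}\label{eq:B}
|b(dk)|=\prod_{\sigma\in Q_k}\beta_d(\sigma)\qquad\text{for }d\mid n/k.
\end{equation}

\begin{lemma}\label{lem:JT}
If $|G|$ divides $n$, then $H\mapsto b(|H|)$ is a mark function of $G$.
\end{lemma}
\begin{proof}
Let $G$ act freely on $n$ positions, and hence on the words of content $\alpha$. A subgroup of order $k$ fixes the words which are constant on its $n/k$ orbits. Their number is the value at $(k^{n/k})$ of the Young permutation character indexed by $\alpha$. By the Jacobi--Trudi identity, each $\chi^{\theta_i}$ is an integer combination of these characters. Now use~\eqref{eq:springer} and take the product over $i$.
\end{proof}

For two rows, the Jacobi--Trudi identity gives
\begin{equation}\label{eq:tworow}
\chi^{(N-t,t)}((d^{N/d}))=\binom{N/d}{t/d}-\binom{N/d}{(t-1)/d},
\end{equation}
where a binomial coefficient with a non-integral entry is zero.

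\begin{definition}\label{def:special}
A shape is \emph{special} if it is congruent to one of the following, listed with all their non-zero numbers $\beta_d$.
\[
\begin{array}{lccl}
\toprule
&\beta_1&\beta_2&\\
\midrule
(N-2,2),\ N\ge4\text{ even}&N(N-3)/2&N/2&\\
(3,3)&5&3&\beta_3=2\\
(4,4)&14&6&\beta_4=2\\
(5,5)&42&10&\beta_5=2\\
(6,6)&132&20&\beta_3=6,\ \beta_6=2\\
(7,7)&429&35&\beta_7=2\\
\bottomrule
\end{array}
\]
A divisor $k$ of $n$ is \emph{critical} if $b(k)\neq0$ and $Q_k$ is a non-empty list of special shapes.
\end{definition}

\begin{lemma}\label{lem:critical}
There is at most one critical divisor $k$. If it exists, then $b(n)=0$. If moreover $n/k$ is a power of two, then $b(d)=0$ unless $d\mid4k$.
\end{lemma}
\begin{proof}
Let $k$ be critical and $N=n/k$. Choose $\theta=\theta_i$ such that $\theta^{[k]}$ is special, congruent to $(N-t,t)$. Then $\beta_n(\theta)=0$. Hence $b(n)=0$, and no quotient of $\theta$ is linear. So the quotient of $\theta$ by any critical divisor is special.

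Let $c_\theta(q)$ be the generating function of the contents of the boxes of $\theta$. As $\theta^{[k]}$ is connected, the $k$-quotient has only one non-empty member. The Littlewood map turns a box of content $c$ in this member into a strip with contents $kc+a,\dots,kc+a+k-1$, for a constant $a$. Up to a sign, a power of $q$ and the substitution $q\mapsto q^{-1}$, it follows that
\[
(1-q)c_\theta(q)=1+q^k-q^{tk}-q^{n-(t-1)k}.
\]
The four exponents are distinct, and the greatest common divisor of their differences is $k$. Thus $\theta$ determines $k$.

If $b(d)\neq0$, then $\theta$ is tiled by strips of size $d$, so the left hand side vanishes at $\zeta_d^{\pm1}$. With $z=\zeta_d^k$ this reads $(1-z^t)(1-z^{1-t})=0$. Hence $d\mid tk$ or $d\mid(t-1)k$. If $N$ is a power of two, then either $t=2$, or $t=4$ and $d\mid n=8k$. In both cases $d\mid4k$.
\end{proof}

\section{The orbits of the cyclic group}\label{sec:cyclic}

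In this section we index the orbits of the actions whose existence is proved in~\cite{APRU}. The idea is to apply to the quotient shapes the root of unity filter behind the theorem of W.~Kra\'skiewicz \& J.~Weyman~\cite{KW}, see also~\cite{Sw}.

Fix $s\mid n$. For $k\mid s$, put $L_k=\emptyset$ if $b(k)=0$, and otherwise
\[
L_k=\Bigl\{(T_1,\dots,T_m)\in\prod_i\SYT(\theta_i^{[k]}):\ \sum_i\maj(T_i)\equiv1\pmod{s/k}\Bigr\}.
\]

\begin{theorem}\label{thm:orbits}
Suppose that $b(k)\ge0$ for all $k\mid s$. Let $\setZ/s\setZ$ act on
\[
Y=\bigsqcup_{k\mid s}L_k\times\setZ/(s/k)\setZ
\]
by addition in the second coordinate. Then $(Y,\setZ/s\setZ,f(q))$ exhibits the cyclic sieving phenomenon. In particular, $\setZ/s\setZ$ has a sieving action on $X$, with exactly $|L_k|$ orbits of size $s/k$.
\end{theorem}
\begin{proof}
Let $s=ke$. We claim that $e|L_k|=\sum_{d\mid e}\mu(d)b(dk)$. Both sides vanish if $b(k)=0$. Otherwise let $F=\prod_i f^{\theta_i^{[k]}}$. By~\eqref{eq:springer} and Theorem~\ref{thm:quot}, we have $F(\zeta)=\pm b(dk)$ for every primitive $d$th root of unity $\zeta$ with $d\mid e$. The sign does not depend on $d$, and it is positive because $b(k)>0$. The primitive $d$th roots of unity sum to $\mu(d)$, so
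\[
e|L_k|=\sum_{\zeta^e=1}\zeta^{-1}F(\zeta)=\sum_{d\mid e}\mu(d)b(dk).
\]
M\"obius inversion gives $b(k)=\sum_{k\mid l\mid s}(s/l)|L_l|$. This is the number of points of $Y$ fixed by the subgroup of order $k$.
\end{proof}

\begin{example}
Take the single shape $(2,2,2)$ and $s=6$. Its major indices are $6,8,9,10,12$, so $L_1$ is empty. The $2$-quotient consists of a domino and a box, and the $3$-quotient of two separate boxes. Thus $|L_2|=|L_3|=1$, and the orbits have sizes $3$ and $2$.
\end{example}

\section{An optimal bound for border-strip tableaux}\label{sec:bound}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:bound}
Let $\theta$ be a non-linear skew shape with $N$ boxes, and let $d>1$ divide $N$. Then
\[
(N-1)\,\beta_d(\theta)\le\beta_1(\theta),
\]
unless $d=2$ and $\theta$ is special, or $d=3$ and $\theta$ is congruent to $(3,3)$ or $(3,3,3)$.
\end{theorem}

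\begin{remark}
Equality holds for $(N-1,1)$ and every $d$. The inequality fails in each excluded case, by Definition~\ref{def:special} and because $(3,3,3)$ has $\beta_1=42$ and $\beta_3=6$.
\end{remark}

We first treat straight shapes by comparing hook lengths one at a time. We then show that the exceptional constituents of a reducible skew character are outweighed by the others.

\subsection{Straight shapes}

Let $a_1<a_2<\cdots$ be the positive integers not divisible by $d$, and let $g(x)=x-\lfloor x/d\rfloor$ count those that are at most $x$. Call a box \emph{counted} if its hook length is not divisible by $d$. The number of the other boxes of a partition $\kappa$ is its $d$-weight~\cite[2.7.40]{JK}. So $\kappa$ has at least $g(|\kappa|)$ counted boxes, with equality if $\beta_d(\kappa)>0$.

Let $\nu\vdash N$ be non-linear with $\beta_d(\nu)>0$. Put $M=N-N/d$, so that $a_M=N-1$. Let $1=h_1\le\dots\le h_M$ be the hook lengths of the counted boxes. The hook formula for border-strip tableaux~\cite{JK,FL} states that $\beta_d(\nu)=(N/d)!/\prod(h/d)$, the product being over the hook lengths divisible by $d$. Therefore
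\begin{equation}\label{eq:ratio}
\frac{\beta_1(\nu)}{(N-1)\beta_d(\nu)}=\prod_{i=2}^M\frac{a_{i-1}}{h_i}.
\end{equation}
A \emph{near-hook} is a partition $(x,2,1^{y-1})$ with $x\ge2$ and $y\ge1$.

\begin{lemma}\label{lem:hooks}
We have $h_i\le a_i$ for all $i$. For $i\ge2$ we even have $h_i\le a_{i-1}$, unless $i=2$ and $\nu$ is a rectangle, or $i=M$ and $\nu$ is a near-hook.
\end{lemma}
\begin{proof}
Let $h=h_i$ be the hook length of the box $(r,c)$, and let $\kappa$ be the partition formed by the boxes weakly south-east of it. Then $\kappa$ has at least $g(|\kappa|)\ge g(h)$ counted boxes, and all but one of them have hook length less than $h$. Thus $g(h)\le i$, that is, $h\le a_i$.

Suppose that $h=a_i$ with $i\ge2$. Then
\begin{itemize}
\item[(a)] $\kappa$ has exactly $g(h)$ counted boxes, and
\item[(b)] every counted box of $\nu$ with hook length less than $h$ lies in $\kappa$.
\end{itemize}
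If $i=2$, then $\nu$ has only one corner and is a rectangle. Let $i\ge3$. Since $g(h+2)>g(h)$, (a) gives $|\kappa|\le h+1$, so $\kappa$ is a hook or a near-hook. If $\kappa=\nu$, then $d\nmid h$ forces $h=N-1$. In this case $i=M$ and $\nu$ is a near-hook.

It remains to rule out $\kappa\neq\nu$. After conjugating we may assume that $r>1$. By (b), the hook lengths $1$ and $a_2\in\{2,3\}$ occur only inside $\kappa$. In particular, the first $r$ rows of $\nu$ have equal length. If $\kappa$ is a column, then $\nu$ is a rectangle, and its penultimate column contains the hook lengths $2$ and $3$. If $\kappa_1\ge\kappa_2+2$, then row $r-1$ contains them. Both cases are impossible.

Three possibilities are left. For each we list how its hook lengths arise from $1,\dots,h$, and the last hook length in row $r-1$ of $\nu$.
\[
\begin{array}{lllc}
\toprule
\kappa&\text{remove}&\text{add}&\text{end of row }r-1\\
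\midrule
(2,1^y)&h-1&1&2\\
(3,2,1^{y-1})&h-1,\ h-3&1,1,3&2\\
(2,2,1^{y-1})&h-2&1,2&3\\
\bottomrule
\end{array}
\]
The entry in the last column differs from $a_2$. So $d=2$ and $h$ is odd in the first two lines, and $d\ge3$ in the third. Each time $\kappa$ has more than $g(h)$ counted boxes, contradicting (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound} for straight shapes]
By Lemma~\ref{lem:hooks}, all factors in~\eqref{eq:ratio} are at least $1$, except possibly the last for a near-hook and the first for a rectangle.

The near-hooks congruent to $(N-2,2)$ have $\beta_d=0$ for $d\ge3$ by~\eqref{eq:tworow}, and are excluded for $d=2$. Any other near-hook has three corners, so $h_3=1$. If its last factor is less than $1$, then $M\ge4$ and the product is at least $a_2a_{M-1}/a_M\ge1$.

In a rectangle, every integer strictly between $1$ and the largest hook length occurs at least twice as a hook length. Hence $(h_2,h_3,\dots)$ is termwise at most $(a_2,a_2,a_3,a_3,\dots)$.

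Let $d\ge3$. If $M\ge7$, the factors with $i\le7$ have product at least $a_5a_6/(a_2a_3a_4)$. This is $56/40$ for $d=3$, $42/30$ for $d=4$, and at least $30/24$ for $d\ge5$. Let $M\le6$. Since $\nu$ is not a hook we have $d<N$, so $(N,d)$ is $(6,3)$, $(9,3)$ or $(8,4)$. The first two cases are excluded. In the third, $\beta_1=14$ and $\beta_4=2$.

Let $d=2$. If $M\ge8$, the factors with $i\le8$ have product at least
\[
\frac{1\cdot3\cdot5\cdot7\cdot9\cdot11\cdot13}{3\cdot3\cdot5\cdot5\cdot7\cdot7\cdot9}>1.
\]
Otherwise $N\le14$, and $\nu$ is special or congruent to $(4,4,4)$. The latter has $\beta_1=462$ and $\beta_2=30$.
\end{proof}

\subsection{Skew shapes}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Put $e=N/d$ and assume that $\beta_d(\theta)>0$. Suppose first that $\theta$ splits into non-empty shapes $\sigma$ and $\tau$ with no common row or column, and let $a=|\sigma|\le N/2$. Then $d\mid a$ and $\beta_d(\theta)=\binom{e}{a/d}\beta_d(\sigma)\beta_d(\tau)$. Thus
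\[
\frac{\beta_1(\theta)}{\beta_d(\theta)}\ge\binom Na\Big/\binom e{a/d}=\prod_{0<i<a,\ d\nmid i}\frac{N-i}{i}\ge N-1.
\]

Now let $\theta$ be connected. It has two boxes in some row and two in some column, so $\chi^\theta$ has no linear constituent. By a theorem of C.~Bessenrodt \& A.~Kleshchev~\cite{BK}, $\chi^\theta$ is irreducible only if $\theta$ is congruent to a straight shape. So we may assume that $\chi^\theta=\sum_\nu m_\nu\chi^\nu$ is reducible. Let $\varepsilon$ be the sign of $\chi^\theta((d^e))$, and put
\[
\Delta(\nu)=\beta_1(\nu)-(N-1)\,\varepsilon\,\chi^\nu((d^e)).
\]
We must show that $\sum_\nu m_\nu\Delta(\nu)\ge0$. This follows from the straight case unless some constituent is one of the excluded shapes, which we now assume. Recall that a non-linear irreducible character has degree at least $N-1$ if $N\ge5$.

Let $d=3$, and note that $\beta_3(\theta)\le e!$. For $N=6$ we have $\beta_1(\theta)\ge5+5=5\cdot2!$. For $N=9$ we have $\beta_1(\theta)\ge42+8>8\cdot3!$.

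Let $d=2$. After conjugating, some special constituent has two rows. Hence the columns of $\theta$ have at most two boxes. If the same holds for the rows, then $\theta$, not being a square, is a zigzag border-strip. Its dominoes are all horizontal or all vertical, so $\beta_2(\theta)=1$. Two non-linear constituents give $\beta_1(\theta)\ge N-1$, as required.

We may thus assume that some row has at least three boxes. Then every constituent has at least three columns, and $N\ge6$. By~\eqref{eq:tworow}, $\Delta$ can be negative on only two constituents:
\begin{itemize}
\item on $(N-2,2)$, when $\varepsilon=1$, with $\Delta=-N$;
\item on $(e,e)$, when $\varepsilon=(-1)^e$, with $\Delta=-10,-28,-48,-88,-26$ for $e=3,\dots,7$.
\end{itemize}
Let $\theta$ have $\ell$ rows and $c$ columns with two boxes, so that $2\le\ell\le c+1$. Let $t_i$ be the number of boxes in row $i$ that are alone in their column. Counting fillings with two letters gives
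\begin{equation}\label{eq:sl2}
s_\theta(x_1,x_2)=(x_1x_2)^c\prod_{i=1}^{\ell}s_{(t_i)}(x_1,x_2).
\end{equation}
Consequently $m_{(N-2,2)}\le1$, and $m_{(N-2,2)}=0$ unless $c\le2$.

\textbf{Case 1:} $(e,e)$ occurs with $\Delta<0$, and $c<e$.
Some $t_i$ is positive, so the Clebsch--Gordan rule applied to~\eqref{eq:sl2} gives $m_{(e+1,e-1)}\ge m_{(e,e)}$. For $e=3,\dots,7$ we find $\Delta((e+1,e-1))=24,56,180,462,1456$. Each of these exceeds $N-\Delta((e,e))$.

\textbf{Case 2:} $(e,e)$ occurs with $\Delta<0$, and $c=e$.
By~\eqref{eq:sl2}, $(e,e)$ occurs once and is the only constituent with two rows. Reducibility gives $\ell\ge3$. Fill each column with $1,2$, and change the last entry of the bottom row to $3$. This is a Littlewood--Richardson filling, so $\nu=(e,e-1,1)$ occurs. The character $\chi^{\nu}+\chi^{(e,e)}+\chi^{(e+1,e-1)}$ is induced from $\symS_{N-1}$ and vanishes at $(2^e)$. With~\eqref{eq:tworow} we obtain $\varepsilon\chi^\nu((2^e))\le0$. Hence $\Delta(\nu)\ge\beta_1(\nu)=16,70,288,1155,4576$ for $e=3,\dots,7$, which suffices.

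\textbf{Case 3:} the only negative term is the $-N$ from $(N-2,2)$.
Here $\varepsilon=1$ and $c\le2$. If $\ell=2$, then by~\eqref{eq:sl2} the constituents are the $(N-t,t)$ with $t$ in an interval. So $(N-1,1)$ or $(N-3,3)$ occurs. If $\ell=3$, then $\theta$ is a border-strip with three rows, so $(N-2,1,1)$ occurs. These three characters are negative at $(2^e)$, and therefore have $\Delta\ge N$.
\end{proof}

\section{Sieving for arbitrary finite groups}\label{sec:main}

In this section we combine Theorem~\ref{thm:bound} with Lemma~\ref{lem:covers}. We first locate the few situations where the two do not suffice.

\begin{lemma}\label{lem:sum}
Let $n=kN$, and put $B_d=|b(dk)|$ for $d\mid N$. Let $H<G$ have index dividing $N$, and let $w$ be the number of involutions in $W=\Nor_G(H)/H$. Then
\begin{equation}\label{eq:sum}
B_1\ge\sum_AB_{[A:H]},
\end{equation}
except possibly in the following cases, of which the last three have $k$ critical.
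\begin{itemize}
\item[(a)] $B_d=1$ for all $d\mid N$.
\item[(b)] $H$ is normal, and the pair $(G/H,Q_k)$ appears in Table~\ref{tab:obs}.
\item[(c)] $H$ is normal, $G/H\cong D_{12}$, and $Q_k$ is one copy of $(6,6)$.
\item[(d)] $Q_k$ consists of one or more copies of $(4,4)$, and $w\ge3$.
\end{itemize}
\end{lemma}
\begin{proof}
If $b(k)=0$, all $B_d$ vanish. If $Q_k$ is empty, we are in case (a). If $Q_k$ has a member which is not special, then Theorem~\ref{thm:bound} and~\eqref{eq:B} give $(N-1)B_d\le(d-1)B_1$ for all $d>1$. This includes the shape $(3,3,3)$, as $8\cdot6\le2\cdot42$. Now~\eqref{eq:sum} follows from the first claim of Lemma~\ref{lem:covers}.

So let $k$ be critical, and let $Q_k$ have $j$ members. There are exactly $w$ covers of degree $2$. The order of $W$ divides $N$, and if it equals $N$ then $H$ is normal.

Suppose that $Q_k$ contains $(N-2,2)$. Then $B_d=0$ for $d\ge3$, and $B_1\ge(N-3)B_2$. Thus~\eqref{eq:sum} holds unless $w\ge N-2$. In that case $|W|=N$ and $w$ is odd, so $W$ is an elementary abelian $2$-group. If $N\ge8$ and $j\ge2$, then $B_1/B_2\ge\frac73(N-3)\ge N-1$. Otherwise we are in case (b).

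It remains to consider $j$ copies of $(e,e)$ with $3\le e\le7$ and $N=2e$.

\textbf{Case $e\in\{3,5,7\}$.} Either $w\le1$, or $w=e$ and $W\cong D_{N}$. There is at most one cover of degree $e$, since two subgroups of index $2$ above $H$ would force $4\mid[G:H]$. So the sum in~\eqref{eq:sum} is at most $wB_2+2^j$. By Definition~\ref{def:special}, this exceeds $B_1$ only if $w=e=3$ and $j\le2$, or $w=e=5$ and $j=1$. These are in case (b).

\textbf{Case $e=6$.} Either $w\le3$, or $w=7$ and $W\cong D_{12}$. At most five covers have degree greater than $2$, so the sum is at most $w\,20^j+5\cdot6^j$. This is less than $132^j$ outside case (c).

\textbf{Case $e=4$.} Outside case (d) we have $w\le1$. At most two covers have degree $4$, and $6^j+2\cdot2^j\le14^j$.
\end{proof}

An \emph{obstruction} is a normal subgroup $H$ of $G$ such that $b(|H|)\ne0$ and the pair $(G/H,Q_{|H|})$ appears in Table~\ref{tab:obs}. Its order is then critical. Comparing sizes shows that obstructions exist only if $|G|=n$.

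\begin{proposition}\label{prop:local}
Let $|G|$ divide $n$, and suppose that $\varphi(K)=b(|K|)$ is nonnegative for all $K\le G$. If $H$ is an obstruction, then $\hat\varphi(H)<0$. If $H$ is not an obstruction and $\hat\varphi(K)\ge0$ for all $K>H$, then $\hat\varphi(H)\ge0$.
\end{proposition}
\begin{proof}
We may assume that $H<G$. We keep the notation of Lemma~\ref{lem:sum} and its proof, with $k=|H|$. For an obstruction we have $B_N=0$, and the M\"obius function of $G/H$ gives the following values of $\hat\varphi(H)$.
\[
\begin{array}{ll}
C_2^r,\ r\ge2:& B_1-(N-1)B_2=-2B_2,\\
D_6:& B_1-3B_2-B_3=-6,\\
D_8:& B_1-5B_2+4B_4=-8,\\
D_{10}:& B_1-5B_2-B_5=-10.
\end{array}
\]

Now let $H$ be as in the second statement. If~\eqref{eq:sum} holds, Lemma~\ref{lem:covers} applies. In case (a), $\varphi$ is constant on the subgroups containing $H$, so $\hat\varphi(H)=0$. In case (c), the cyclic subgroup of order $6$ has M\"obius number $1$, and each of the two dihedral ones has M\"obius number $3$. Since $B_4=B_{12}=0$, we get
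\[
\hat\varphi(H)=132-7\cdot20-6+7\cdot2=0.
\]

In case (d) we have $(B_1,B_2,B_4,B_8)=(14^j,6^j,2^j,0)$ and $w\in\{3,5,7\}$. If $w=7$, then $G/H\cong C_2^3$ and $\hat\varphi(H)=14^j-7\cdot6^j+14\cdot2^j$. This is zero for $j\le2$ and positive otherwise. If $w=5$, then $G/H\cong D_8$. As $H$ is not an obstruction, $j\ge2$ and $\hat\varphi(H)=14^j-5\cdot6^j+4\cdot2^j>0$.

If $w=3$, the involutions of $W$ generate a Klein four-group $L/H$. A cover $A$ of degree $4$ would differ from $L$, so both would have index $2$ in $G$. Then $H<A\cap L<A$, which is impossible. Hence $H$ has just three covers, and any two of them generate $L$. Inclusion--exclusion gives $\hat\varphi(H)=14^j-3\cdot6^j+2\cdot2^j\ge0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\theta_1,\dots,\theta_m$ be skew shapes with $n$ boxes, and let $G$ be a group of order dividing $n$. Then $G$ has a sieving action on $\SYT(\theta_1)\times\dots\times\SYT(\theta_m)$ if and only if $b(|H|)\ge0$ for all $H\le G$ and there is no obstruction.
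\end{theorem}
\begin{proof}
By Lemma~\ref{lem:JT}, $\varphi(H)=b(|H|)$ is a mark function, and $\varphi(1)=|X|$. So the action exists if and only if $\hat\varphi\ge0$. This requires $\varphi\ge0$. The claim now follows from Proposition~\ref{prop:local} by downward induction on $H$.
\end{proof}

The result of~\cite{APRU} on stretched shapes extends without exceptions.

\begin{corollary}
If all row lengths of $\theta$ are divisible by $s$, then every group of order $s$ has a sieving action on $\SYT(\theta)$.
\end{corollary}
\begin{proof}
For $k\mid s$ there is a border-strip tableau made of horizontal strips of size $k$. It has sign $+1$ in the Murnaghan--Nakayama rule. There is no cancellation, because $|b(k)|=\beta_k(\theta)$, so $b(k)>0$. An obstruction would force $s=n$, but then $\theta$ is a row and all its quotients are linear.
\end{proof}

\section{Skew characters as permutation characters}\label{sec:linear}

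The character of an action records only its marks at cyclic subgroups. In this section we remove the obstructions by changing the other marks.

\begin{theorem}\label{thm:linear}
Let $G\le\symS_n$ be semiregular, and let $\chi$ be the restriction of $\chi^{\theta_1}\cdots\chi^{\theta_m}$ to $G$.
\begin{enumerate}
\item If $b(|H|)\ge0$ for all $H\le G$, then $\chi$ is a permutation character.
\item If $G$ is nilpotent, then $\chi$ is a permutation character if and only if $\chi(g)\ge0$ for all $g\in G$.
\end{enumerate}
\end{theorem}

\begin{remark}
Semiregularity cannot be dropped, even for cyclic groups. If $g\in\symS_8$ is a $4$-cycle, then $\chi^{(6,1,1)}$ takes the values $21,3,1$ at $1,g,g^2$. No positive power of it is a permutation character of $\langle g\rangle$, since $g^2$ would have fewer fixed points than $g$.
\end{remark}

By~\eqref{eq:springer}, $\chi(g)=b(k)$ when $g$ has order $k$. So in both parts we need a mark function $\psi$ with $\hat\psi\ge0$ which agrees with $\varphi(K)=b(|K|)$ on cyclic subgroups.

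\begin{proof}[Proof of Theorem~\ref{thm:linear}(1)]
By Theorem~\ref{thm:main} we may assume that there is an obstruction. Then $|G|=n$ and $b(n)=0$. By Lemma~\ref{lem:critical}, all obstructions have the same order $k$, and hence belong to the same line of Table~\ref{tab:obs}. Put $N=n/k$ and $B_d=|b(dk)|$, and let $Q_k$ have $j$ members. Let $R$ be the intersection of all obstructions. Write $P=G/R$ and $\bar K=KR/R$.

We shall choose a mark function $u$ of $P$ which vanishes on cyclic subgroups and attains its maximum at $P$. We then put
\[
\psi(K)=\varphi(K)+u(\bar K)
\]
and prove $\hat\psi(K)\ge0$ by downward induction, starting from $\hat\psi(G)=u(P)\ge0$. Most steps are covered by the following observation.
\begin{itemize}
\item[($*$)] If $|K|\ne k$ and some cover $A_0$ of $K$ has $u(\bar A_0)=u(\bar K)$, then $\hat\psi(K)\ge0$.
\end{itemize}
Indeed, Lemma~\ref{lem:covers} gives
\[
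\hat\psi(K)\ge\varphi(K)-\sum_A\varphi(A)+\sum_{A\ne A_0}\bigl(u(P)-u(\bar A)\bigr).
\]
This is nonnegative by Lemma~\ref{lem:sum}, because $|K|$ is not critical and $b(n)=0$.

Suppose that $K$ does not contain $R$. If $|K|\neq k$, apply ($*$) to a cover inside $KR$. If $|K|=k$, then no subgroup containing $K$ is an obstruction, so $\hat\varphi(K)\ge0$ by Proposition~\ref{prop:local} and induction. Moreover $\hat\psi(K)=\hat\varphi(K)$, since $\psi-\varphi$ involves only orbits whose stabilizers contain $R$.

It remains to choose $u$ and to treat the subgroups $K\ge R$.

\textbf{Case 1:} $N=2p$ with $p\in\{3,5\}$.
Here $P$ is a subdirect product of copies of $D_{2p}$. It is supersolvable, so its maximal subgroups have index $2$ or $p$. None of its chief factors of order $p$ is central, so its cyclic quotients are $2$-groups. Put $u(P)=2^j$ and $u=0$ elsewhere. For a proper subgroup, the sum in Theorem~\ref{thm:cong} vanishes unless the subgroup is normal with cyclic quotient, say of order $2^a$. In that case the sum is $2^j2^{a-1}$. Hence $u$ is a mark function. This is a special case of a theorem of C.~Kratzer \& J.~Th\'evenaz~\cite{KT}.

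If $K$ is maximal, then $\hat\psi(K)$ is $B_p-2^j=0$ or $B_2-2^j>0$. If $|K|=k$, then $K$ has at most $p$ covers of degree $2$, and any other cover has degree $p$. Lemma~\ref{lem:covers} gives
\[
\hat\psi(K)\ge B_1-2^j-p(B_2-2^j),
\]
which equals $0,6,0$ for $(p,j)=(3,1),(3,2),(5,1)$. All other proper subgroups $K\ge R$ fall under ($*$).

\textbf{Case 2:} $P$ is a $2$-group other than $D_8$.
Either $P$ is elementary abelian of order at least $N$, or $N=8$ and $P$ has exponent $4$ and order at least $16$. In both cases its cyclic subgroups have index at least $N/2$. For $t$ dividing $|P|$, let $v_t$ be $t$ on the subgroups of index at least $t$, and $0$ elsewhere. This is a mark function, by Theorem~\ref{thm:DSY} applied to an orbit of size $t$. Put
\[
u=B_2-\frac{2B_2}{N}\,v_{N/2}\quad\text{for }(N-2,2),\qquad u=6-v_2-v_4\quad\text{for }(4,4).
\]
The coefficient $2B_2/N$ is an integer, and $u$ has the required properties. Now $\psi(K)=B_2$ for all $K\ge R$ of index at most $N/2$. So $\hat\psi$ vanishes on those different from $G$, and equals $B_1-B_2\ge0$ on the subgroups $K\ge R$ of index $N$. Subgroups of larger index fall under ($*$).

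\textbf{Case 3:} $P\cong D_8$.
Let $V,V'$ be the Klein four-subgroups of $P$, and let $T<V$ and $T'<V'$ be non-central of order $2$. Consider the $P$-set
\[
P/P\sqcup P/P\sqcup P/V\sqcup P/V'\sqcup P/T\sqcup P/T'.
\]
Its marks are $14,6,2$ at the cyclic subgroups of order $1,2,4$, and $4,4,2$ at $V,V',P$. Subtract the mark function which Lemma~\ref{lem:JT} attaches to $(4,4)$. The difference $u$ is $2$ at $V,V',P$ and $0$ elsewhere. On the subgroups containing $R$, the function $\psi$ consists of the marks of this $P$-set, so $\hat\psi\ge0$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(2)]
Necessity is clear. Let $\chi\ge0$, and let $E$ be the exponent of $G$. Every divisor of $E$ is the order of an element, so $b(d)\ge0$ for $d\mid E$. Suppose that there is a critical $k$ such that $n/k$ is a power of two and $4k\mid E$. Then $b(d)=0$ for $d\nmid E$ by Lemma~\ref{lem:critical}, and part (1) applies. We therefore assume that there is no such $k$, and put
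\[
\psi(K)=b(\gcd(|K|,E))\ge0.
\]

We first check that $\psi$ is a mark function. For $l\mid n$, let $o_l(d)$ be $n/l$ if $d\mid l$, and $0$ otherwise. These are the marks of the orbits of the cyclic group of order $n$, so $b$ is an integer combination of them by Lemma~\ref{lem:JT}. Let $l^*$ be the largest divisor of $n$ with $\gcd(l^*,E)\mid l$. Then $l\mid l^*$ and $o_l(\gcd(d,E))=(l^*/l)\,o_{l^*}(d)$. So $d\mapsto b(\gcd(d,E))$ is a mark function of this cyclic group. Restrict it to the subgroup of order $|G|$ and apply Theorem~\ref{thm:DSY}.

Now let $H<G$, and assume inductively that $\hat\psi(K)\ge0$ for all $K>H$. Suppose that for some prime $p\mid[G:H]$ the $p$-part of $E$ divides $|H|$. Let $S$ be the Sylow $p$-subgroup of $G$. Then $\psi(K)=\psi(KS)$ for all $K\ge H$. By uniqueness of M\"obius inversion, $\hat\psi$ vanishes on those $K\ge H$ that do not contain $S$. In particular $\hat\psi(H)=0$.

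Otherwise put $k=\gcd(|H|,E)$ and $N=n/k$. Every cover $A$ of $H$ has prime degree $p$, with $pk\mid E$ and $\psi(A)=b(pk)$. We apply Lemma~\ref{lem:sum}. If~\eqref{eq:sum} holds, then $\hat\psi(H)\ge0$ by Lemma~\ref{lem:covers}. In case (a), $\psi$ is constant on the subgroups containing $H$, so $\hat\psi(H)=0$. In the remaining cases $k$ is critical and, as $G$ is nilpotent, $N$ is a power of two. Then $2k\mid E$ and $4k\nmid E$. Hence $\psi(K)=b(2k)$ for all $K>H$, and $\hat\psi(H)=b(k)-b(2k)\ge0$.
\end{proof}

\section{Permutations and adjoint invariants}\label{sec:gl}

We close with the two applications that motivated~\cite{APRU}. That paper shows that some statistic on $\symS_n$ is invariant under conjugation by the long cycle and equidistributed with the Robinson--Schensted shape. We can now say which semiregular groups may replace the long cycle, when the distribution on each centralizer is also prescribed.

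\begin{corollary}
For a semiregular group $G\le\symS_n$ the following are equivalent.
\begin{enumerate}
\item There is a map $\st$ from $\symS_n$ to the partitions of $n$, invariant under conjugation by $G$, such that for all $H\le G$ and $\lambda\vdash n$,
\[
\#\{\sigma\in\symS_n:\ \sigma\text{ centralizes }H,\ \st(\sigma)=\lambda\}=|\BST(\lambda,|H|)|^2.
\]
\item Either $|G|<n$, or $G$ has no quotient isomorphic to $C_2^2$ or $D_6$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (2). By Theorem~\ref{thm:main}, $G$ has a sieving action on $\SYT(\lambda)\times\SYT(\lambda)$ for every $\lambda\vdash n$. On the disjoint union of these sets, a subgroup $H$ of order $k$ has
\[
\sum_{\lambda\vdash n}\chi^\lambda((k^{n/k}))^2=k^{n/k}(n/k)!
\]
fixed points. This is the order of its centralizer in $\symS_n$, which is isomorphic to $H\wr\symS_{n/k}$. So the union is isomorphic to $\symS_n$ under conjugation by $G$. Transporting $\lambda$ along an isomorphism defines $\st$.

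Conversely, the fibres of $\st$ provide sieving actions for all pairs $(\lambda,\lambda)$. Suppose that $|G|=n$ and that $G/H$ is $C_2^2$ or $D_6$. Take $\lambda$ with empty $|H|$-core whose $|H|$-quotient has the single non-empty member $(2,2)$ or $(3,3)$, respectively. Then $H$ is an obstruction, contradicting Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
For every $r$ and every semiregular $G\le\symS_n$, the space $(\gl_r^{\otimes n})^{\GL_r}$ has a basis which is permuted by the action of $G$ on tensor positions.
\end{corollary}
\begin{proof}
By Schur--Weyl duality, this space has character $\sum(\chi^\lambda)^2$, summed over the partitions of $n$ with at most $r$ parts. By Theorem~\ref{thm:linear}(1), each summand restricts to a permutation character of $G$.
\end{proof}

\begin{thebibliography}{APRU21}

\bibitem[APRU21]{APRU} P.~Alexandersson, S.~Pfannerer, M.~Rubey and J.~Uhlin, \emph{Skew characters and cyclic sieving}, Forum Math. Sigma \textbf{9} (2021), e41.

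\bibitem[BK99]{BK} C.~Bessenrodt and A.~Kleshchev, \emph{On Kronecker products of complex representations of the symmetric and alternating groups}, Pacific J. Math. \textbf{190} (1999), 201--223.

\bibitem[tD79]{tD} T.~tom Dieck, \emph{Transformation groups and representation theory}, Lecture Notes in Math. 766, Springer, 1979.

\bibitem[DSY92]{DSY} A.~Dress, C.~Siebeneicher and T.~Yoshida, \emph{An application of Burnside rings in elementary finite group theory}, Adv. Math. \textbf{91} (1992), 27--44.

\bibitem[Far58]{Fa} H.~Farahat, \emph{On Schur functions}, Proc. London Math. Soc. (3) \textbf{8} (1958), 621--630.

\bibitem[FL97]{FL} S.~Fomin and N.~Lulov, \emph{On the number of rim hook tableaux}, J. Math. Sci. \textbf{87} (1997), 4118--4123.

\bibitem[JK81]{JK} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[Ji18]{Ji} C.~Ji, \emph{The sieving phenomenon for finite groups}, arXiv:1803.11122.

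\bibitem[KW01]{KW} W.~Kra\'skiewicz and J.~Weyman, \emph{Algebra of coinvariants and the action of a Coxeter element}, Bayreuth. Math. Schr. \textbf{63} (2001), 265--284.

\bibitem[KT84]{KT} C.~Kratzer and J.~Th\'evenaz, \emph{Fonction de M\"obius d'un groupe fini et anneau de Burnside}, Comment. Math. Helv. \textbf{59} (1984), 425--438.

\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Pfa26]{Pf} S.~Pfannerer, \emph{Super major index cyclic sieving}, arXiv:2603.16598.

\bibitem[RS17]{RS} S.~Rao and J.~Suk, \emph{Dihedral sieving phenomena}, arXiv:1710.06517.

\bibitem[RSW04]{RSW} V.~Reiner, D.~Stanton and D.~White, \emph{The cyclic sieving phenomenon}, J. Combin. Theory Ser. A \textbf{108} (2004), 17--50.

\bibitem[Rho10]{Rh} B.~Rhoades, \emph{Cyclic sieving, promotion, and representation theory}, J. Combin. Theory Ser. A \textbf{117} (2010), 38--76.

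\bibitem[Spr74]{Sp} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem[Swa18]{Sw} J.~P.~Swanson, \emph{On the existence of tableaux with given modular major index}, Algebr. Comb. \textbf{1} (2018), 3--21.

\end{thebibliography}

\end{document}
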